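# The optimal error of purely private PCA and unitary orbit optimization, for every profile of eigenvalue gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi, Wu, Kale, Thakurta and Vishnoi asked how well an $\varepsilon$-differentially private algorithm can maximize $\langle M,H\rangle$ over matrices $H$ with prescribed spectrum $\lambda$. This problem contains PCA and low-rank approximation. We determine the answer up to absolute constants. Over inputs whose eigenvalue gaps are at least those of $\gamma$, the minimax error is

$$\Theta\Bigg(\frac1\varepsilon\sum_{i=1}^d\bigg(\sum_{j\ne i}\sqrt{\frac{|\lambda_i-\lambda_j|}{\varepsilon|\gamma_i-\gamma_j|+|i-j|}}\bigg)^2\Bigg)$$

for every $d,\gamma,\lambda$ and every $\varepsilon\le1$. One polynomial-time algorithm attains this bound without knowing $\gamma$.

## 1. Introduction

### 1.1 The problem

We work over $\mathbb F=\mathbb R$ or $\mathbb C$, with $\mathbb G=O(d)$ or $U(d)$ respectively. The input is a positive semidefinite (PSD) matrix $M$, the unnormalized covariance matrix of vectors of norm at most one. As in [1], algorithms take $M$ as their input, and PSD matrices are *neighbors* if $M'=M-uu^*+vv^*$ with $|u|,|v|\le1$. An algorithm is *$\varepsilon$-DP* if its output laws on neighbors are within a factor $e^\varepsilon$ of each other.

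Write $\gamma(Y)$ for the eigenvalues of a self-adjoint matrix $Y$, in decreasing order. Fix public numbers $\lambda_1\ge\dots\ge\lambda_d$. Put $\Lambda=\operatorname{diag}\lambda$, $\mathcal O_\lambda=\{U\Lambda U^*:U\in\mathbb G\}$, and

$$h(Y)=\max_{H\in\mathcal O_\lambda}\langle Y,H\rangle=\sum_i\lambda_i\gamma_i(Y).$$

The algorithm must output $H\in\mathcal O_\lambda$. Its error is the regret $\operatorname{Reg}(M,H)=h(M)-\langle M,H\rangle$.

Rank-$k$ PCA is the case $\lambda=(1^k,0^{d-k})$. If $\lambda=\gamma(M)$, then $2\operatorname{Reg}(M,H)=\|M-H\|_F^2$.

### 1.2 Previous results

Building on [2–4], Mangoubi et al. [1] obtained regret $\tilde O(dk\lambda_1/\varepsilon)$ for nonnegative $\lambda$ of rank $k$. For $\lambda=\gamma$ they gave the lower bound

$$\Omega\Big(\frac{d}{\max(\varepsilon\lambda_1^2,d)}\max_{i\le d/2}i(\lambda_i-\lambda_{d-i+1})^2\Big).$$

These bounds differ by a factor that can be arbitrarily large.

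The task of releasing the whole matrix has since been settled in the worst case. After work of Nikolov [5], d'Orsi and Novikov [6] achieved operator-norm error $O(d/\varepsilon)$ with the $K$-norm mechanism of Hardt and Talwar [7]. Then d'Orsi, Novikov and McKelvie [8] found the optimal error in every Schatten norm, given a bound on the trace.

For the top eigenvector, [9, 10] give pure-DP algorithms whose error improves with the top eigenvalue gap. Mangoubi and Vishnoi [11] give gap-dependent bounds under approximate DP. Yun and Dudeja [12] give sharp asymptotics for the exponential mechanism.

To my knowledge, the optimal pure-DP error for a general spectrum was unknown even for the top eigenvector, and even up to logarithmic factors.

### 1.3 New results

All implied constants are absolute. For nonincreasing $\gamma$, define

$$\Phi_\varepsilon(\gamma,\lambda)=\frac1\varepsilon\sum_{i}\bigg(\sum_{j\ne i}\sqrt{\frac{|\lambda_i-\lambda_j|}{\varepsilon|\gamma_i-\gamma_j|+|i-j|}}\bigg)^2 .$$

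Call $(\gamma,\lambda)$ *separated* if $\gamma_i-\gamma_j\ge(j-i)/\varepsilon$ whenever $\lambda_i>\lambda_j$.

**Theorem 1.** Let $0<\varepsilon\le1$ and $\gamma_1\ge\dots\ge\gamma_d\ge0$.

**(a)** There is an $\varepsilon$-DP algorithm, running in expected time $\operatorname{poly}(d)$, such that for every input $M$,
$$\mathbb E\operatorname{Reg}(M,H)\lesssim\Phi_\varepsilon(\gamma(M),\lambda).$$

**(b)** If $(\gamma,\lambda)$ is separated, every $\varepsilon$-DP algorithm has expected regret $\gtrsim\Phi_\varepsilon(\gamma,\lambda)$ on a uniformly random $M\in\mathcal O_\gamma$, even if it knows $\gamma$.

**(c)** For arbitrary $\gamma$, let $\mathcal G(\gamma)$ consist of the PSD matrices with $\gamma_i(M)-\gamma_{i+1}(M)\ge\gamma_i-\gamma_{i+1}$ for all $i<d$. Then
$$\inf_{\varepsilon\text{-DP}}\ \sup_{M\in\mathcal G(\gamma)}\mathbb E\operatorname{Reg}(M,H)\asymp\Phi_\varepsilon(\gamma,\lambda).$$

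Here are three special cases of (c).

| Problem | Optimal regret, up to constants |
|---|---|
| Top eigenvector, arbitrary gaps | $\frac1\varepsilon\big(\sum_{j\ge2}(\varepsilon(\gamma_1-\gamma_j)+j)^{-1/2}\big)^2$ |
| Rank-$k$ PCA, $k\le d/2$, $k$-th gap at least $g$ | $\dfrac{kd^2}{\varepsilon(d+\varepsilon g)}$ |
| Any $\lambda$, no gap assumption | $\frac d\varepsilon\sum_i\lvert\lambda_i-\lambda_{\lceil d/2\rceil}\rvert$ |

For example, if $\gamma_1-\gamma_j=j^3/\varepsilon$ for $j\ge2$, the top eigenvector costs $\Theta(1/\varepsilon)$ in every dimension. The bounds of [1, 6] give $\tilde O(d/\varepsilon)$.

If $\lambda=\gamma=(g^k,0^{d-k})$ with $k\le d/2$ and $g\ge d/\varepsilon$, the optimal squared Frobenius error is $\Theta(kd^2/\varepsilon^2)$. The lower bound of [1] is $\Omega(kd/\varepsilon)$.

The theorem also applies when the output eigenvalues are private.

**Corollary 2 (rank-$k$ approximation).** Let $\gamma=\gamma(M)$ and $\lambda^*=(\gamma_1,\dots,\gamma_k,0,\dots,0)$. An efficient $\varepsilon$-DP algorithm outputs a self-adjoint $H$ of rank at most $k$ with
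$$\mathbb E\|M-H\|_F^2-\sum_{j>k}\gamma_j^2\lesssim\Phi_\varepsilon(\gamma,\lambda^*)+kd/\varepsilon^2 .$$
If $(\gamma,\lambda^*)$ is separated and $\lambda^*$ is nonconstant, this is optimal on $\mathcal O_\gamma$ up to a constant.

The main new tool is a noise distribution. Below, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|$ is the operator norm.

**Theorem 3 (pure noise with prescribed variances).** Let $P$ be symmetric, with positive entries and row sums at most $1$. Let $G_P$ be the self-adjoint Gaussian matrix with density proportional to $\exp(-\frac12\sum_{i,j}P_{ij}|G_{ij}|^2)$. There is an independent, centered, self-adjoint random matrix $J$ with $\mathbb E|J_{ij}|^4\lesssim1$ such that $Z=G_P+J$ satisfies
$$\Pr(Z+\Delta\in E)\le e^{C_0\|\Delta\|_1}\Pr(Z\in E)$$
for all self-adjoint $\Delta$ and measurable $E$. Here $C_0\ge1$ is absolute, and $Z$ can be sampled in expected polynomial time.

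**Scope.** Running times assume exact real arithmetic, eigendecomposition and scalar sampling. We do not study bit complexity. Some hypothesis is needed in (b), since the regret is zero on the orbit of a scalar matrix. For unseparated spectra we determine the risk on the class in (c), but not on the single orbit.

**Outline.** Section 3 proves Theorem 3. Section 4 finds a good variance profile when the eigenbasis is known. Section 5 learns the eigenbasis and the spectrum at only a constant cost in privacy. Section 6 proves the lower bound.

## 2. Preliminaries

Assume that $\lambda$ is nonconstant, since otherwise Theorem 1 is trivial. We usually write $\Phi_\varepsilon(\gamma)$ for $\Phi_\varepsilon(\gamma,\lambda)$. Directly from the definition,

$$\Phi_{1/s}(\gamma)=s\,\Phi_1(\gamma/s)\quad(s>0),\qquad \Phi_{\varepsilon/s}(\gamma)\le s^2\Phi_\varepsilon(\gamma)\quad(s\ge1).\tag{1}$$

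For a symmetric nonnegative matrix $w$ with zero diagonal, put
$$\mathcal F(w)=\sum_i\Big(\sum_j\sqrt{w_{ij}}\Big)^2.$$
This functional is monotone and homogeneous, and

$$\mathcal F(w)+\mathcal F(w')\le\mathcal F(w+w')\le2\mathcal F(w)+2\mathcal F(w').\tag{2}$$

The first inequality is the triangle inequality for the planar vectors $(\sqrt{w_{ij}},\sqrt{w'_{ij}})$.

Let $\operatorname{Max}f(i)$ be the largest average of the numbers $|f_j|$ over an interval of $[d]$ containing $i$. The Hardy–Littlewood inequality says that $\operatorname{Max}$ is bounded on $\ell_2$, uniformly in $d$. Call a nonnegative matrix $u$ *peaked* if, for each $i$, the entry $u_{ij}$ is nonincreasing in $|i-j|$ on each of the sides $j>i$ and $j<i$.

**Lemma 4.** If $u$ is peaked, then
$$\sum_ju_{ij}|f_j|\le2\operatorname{Max}f(i)\sum_ju_{ij}.$$
If also $\sqrt{w_{ij}}\le u_{ij}+u_{ji}$ for all $i,j$, then $\mathcal F(w)\lesssim\sum_i(\sum_ju_{ij})^2$.

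*Proof.* Row $i$ is a nonnegative combination of indicators of $\{i\}$, $(i,i+n]$ and $[i-n,i)$. This gives the first claim. It follows that $\langle u^T\mathbf1,f\rangle\le2\langle u\mathbf1,\operatorname{Max}f\rangle$, so $|u^T\mathbf1|\lesssim|u\mathbf1|$. Finally, $\mathcal F(w)\le|u\mathbf1+u^T\mathbf1|^2$. ∎

Let $\Pi_k$ project onto the first $k$ coordinates, and put $\omega_k=\lambda_k-\lambda_{k+1}$. Then $\Lambda=\lambda_dI+\sum_{k<d}\omega_k\Pi_k$.

Suppose $X=\operatorname{diag}x$ has nonincreasing entries, $x_*\in[x_{k+1},x_k]$, and $Q$ is an orthogonal projection of rank $k$. Then

$$\begin{aligned}\langle X,\Pi_k-Q\rangle&=\sum_{i\le k}(x_i-x_*)(1-Q_{ii})+\sum_{j>k}(x_*-x_j)Q_{jj}\\&\ge\sum_{i\le k<j}(x_i-x_j)|Q_{ij}|^2,\end{aligned}\tag{3}$$

because $\sum_{j\ne i}|Q_{ij}|^2=Q_{ii}(1-Q_{ii})$.

We use three further published results.

* **Latała [13].** If $Y$ has independent centered real entries, then
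$$\mathbb E\|Y\|\lesssim\max_i\Big(\sum_j\mathbb EY_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb EY_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathbb EY_{ij}^4\Big)^{1/4}.$$
* **Lidskii [14, Chapter III].** The vector $\gamma(A)-\gamma(A')$ is majorized by $\gamma(A-A')$.
* **Live edges [15, Claim 2.6].** Let $b_{ij}\ge0$ with $\sum_jb_{ij}\le1$. Start with one active root. Activate a vertex $i$ once $\sum_{j\text{ active}}b_{ij}$ reaches its threshold, where thresholds are independent and uniform on $[0,1]$. The final active set has the law of the set reachable from the root when each other vertex $i$ independently picks at most one parent, picking $j$ with probability $b_{ij}$.

## 3. Proof of Theorem 3

A Gaussian becomes purely private in one direction if we add a rare Laplace jump in that direction. We construct a family of directions that is rich enough to represent every $vv^*$, yet small enough that the jumps barely affect any entry. The family plays the role of Talagrand's convex-hull representation of a Gaussian process [16], but is explicit and local.

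**Lemma 5.** Let $\ell\ge1$ and $\delta\ge e^{-60\ell}$. Take an $N(0,\ell)$ variable and, independently with probability $\delta$, add a standard Laplace variable. The result has a $61$-Lipschitz log-density.

*Proof.* The density is $p=(1-\delta)\phi+\delta\psi$, where $\phi$ is the Gaussian density and $\psi$ is its convolution with the Laplace density. We have $|\psi'|\le\psi$, and $\psi(x)\ge\frac12e^{-|x|-\ell}$ by Jensen's inequality.

If $|x|\le61\ell$, then $|\phi'(x)|\le61\phi(x)$. Otherwise
$$|\phi'(x)|\le|x|e^{-30|x|}\le e^{-2|x|}\le2\delta\psi(x).$$
In both cases $|p'|\le61p$. ∎

### 3.1 The directions

A weighted graph is *$\kappa$-connected* if every cut has weight at least $\kappa$. A vertex set is $\kappa$-connected if its induced graph is. We need three standard facts. The first two underlie the strong components of Benczúr and Karger [17].

**(G1)** The union of two intersecting $\kappa$-connected sets is $\kappa$-connected, since any cut of the union splits one of them. So maximal $\kappa$-connected sets are disjoint.

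**(G2)** In an $n$-vertex graph, the edges lying in no $\kappa$-connected set have total weight at most $\kappa(n-1)$. To see this, repeatedly split along cuts of weight less than $\kappa$. At most $n-1$ splits occur, and they remove all such edges.

**(G3)** A $2$-connected graph satisfies $\mathsf T:=\sum_{\text{spanning trees }T}\prod_{e\in T}W_e\ge1$. Indeed, contraction preserves $2$-connectivity, so induction on $n$ gives
$$(n-1)\mathsf T(G)=\sum_eW_e\mathsf T(G/e)\ge\sum_eW_e\ge n.$$

Let $\Sigma=\{\pm1\}$ if $\mathbb F=\mathbb R$, and let $\Sigma$ be the fourth roots of unity if $\mathbb F=\mathbb C$. For $y\in\mathbb F^d$ with support $S$, define
$$s_i(y)=\sum_jP_{ij}|y_j|^2,\qquad \ell(y)=\sum_{i\in S}|y_i|+\sum_{i\notin S}s_i(y)^2 .$$
The *graph of $y$* has vertex set $S$ and weights $W_{ij}=P_{ij}|y_i|^2|y_j|^2$ for $i\ne j$. Call $y$ a *pattern* if:

* its nonzero entries lie in $\Sigma\cdot\{1,2,4,\dots\}$;
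* $|S|\ge2$ and its graph is $8$-connected;
* $s_i(y)\le8|y_i|^2$ for every $i\in S$.

For a pattern, let $(A_y)_{ij}=y_i\bar y_j/(16\ell(y))$ if $i\ne j$ and no $128$-connected subset of $S$ contains both $i$ and $j$. All other entries of $A_y$ are zero. Since $|S|\le\ell(y)$, (G2) gives

$$\sum_{i,j}P_{ij}|(A_y)_{ij}|^2\le1/\ell(y).\tag{4}$$

Also $|(A_y)_{ij}|\le\ell(y)$.

**Lemma 6.** For every unit vector $v$, the off-diagonal part of $vv^*$ is a finite combination $\sum_yc_yA_y$ with $c_y\ge0$ and $\sum_yc_y\lesssim1$.

*Proof.* Let $a_i=|v_i|^2$. Obtain $m_i$ by rounding $(2\sum_{n\ge0}2^{-n}P^na)_i^{1/2}$ up to an integer power of two. Then
$$m_i\ge\sqrt2|v_i|,\qquad\sum_im_i^2\le16,\qquad\sum_jP_{ij}m_j^2\le8m_i^2 .$$
As $v_i/m_i\in\operatorname{conv}\Sigma$, we can write $v=\mathbb E\tilde v$ with independent coordinates $\tilde v_i\in m_i\Sigma$. Off the diagonal, $vv^*=\mathbb E\tilde v\tilde v^*$. So it suffices to treat one value of $\tilde v$.

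For $\theta\in2^{\mathbb Z}$, let $\mathcal S_\theta$ be the family of maximal $8\theta^4$-connected sets of size at least two in the graph of $\tilde v$. For $S\in\mathcal S_\theta$, put $y=y_{\theta,S}=\tilde v1_S/\theta$.

This vector is a pattern. Its graph is $8$-connected, and $s_i(y)\le8|y_i|^2$ on $S$. The cut around a single vertex gives $8\le|y_i|^2s_i(y)\le8|y_i|^4$, so $|y_i|\ge1$.

Each pair $i\ne j$ has a largest $\theta$ at which it lies within one member of $\mathcal S_\theta$. Since $8(2\theta)^4=128\theta^4$, the off-diagonal part of $\tilde v\tilde v^*$ equals
$$\sum_\theta\sum_{S\in\mathcal S_\theta}16\,\theta^2\ell(y_{\theta,S})\,A_{y_{\theta,S}},$$
and only finitely many terms are nonzero.

It remains to bound $\sum_{\theta,S}\theta^2\ell(y_{\theta,S})$. Fix a vertex $i$. Through the sets containing it, $i$ contributes at most $\sum_{\theta\le m_i}\theta m_i\le2m_i^2$.

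If $i\notin S$, then maximality of $S$ forces the weight between $i$ and $S$ to be less than $8\theta^4$. That is, $s_i(y_{\theta,S})<8\theta^2/m_i^2$. By (G1), we also have $\sum_Ss_i(y_{\theta,S})\le8m_i^2/\theta^2$. Therefore
$$\sum_\theta\theta^2\sum_{S\not\ni i}s_i(y_{\theta,S})^2\le64\sum_\theta\theta^2\min(1,m_i^4/\theta^4)\lesssim m_i^2 .$$
Summing over $i$ finishes the proof. ∎

### 3.2 Generating the patterns

Given a root $o\in[d]$, run the following process.

1. Give each vertex an independent label $Y_i$, with uniform phase in $\Sigma$ and $\Pr(|Y_i|=2^a)=2^{-a-1}$ for $a\ge0$.
2. Give each vertex an independent threshold $\tau_i$ with $\Pr(\tau_i>s)=1/(1+s^2)$.
3. Activate $o$. Then repeatedly activate any $i$ with $\sum_{j\text{ active}}P_{ij}|Y_j|^2\ge\tau_i$.
4. Output $Y$ restricted to the final active set.

Let $\pi_o(y)$ be the probability of output $y$.

**Lemma 7.** If $y$ is a pattern with $y_o\ne0$, then $\pi_o(y)\ge e^{-20\ell(y)}$. In particular, $\sum_{y:\,y_o\ne0}e^{-20\ell(y)}\le1$, where the sum is over patterns.

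*Proof.* Let $S$ be the support of $y$. The output is $y$ if three independent events occur.

First, $Y=y$ on $S$. This has probability at least $\prod_{i\in S}(8|y_i|)^{-1}$.

Second, $\tau_i>s_i(y)$ for all $i\notin S$. This has probability at least $\exp(-\sum_{i\notin S}s_i(y)^2)$.

Third, the thresholds on $S\setminus\{o\}$ lie in the set $E$ for which the process restricted to $S$, with labels $y$, activates all of $S$. Put $\mu_i=8|y_i|^2$. Then $E\subseteq\prod[0,\mu_i]$, where products now range over $S\setminus\{o\}$. Apply the live-edge identity with $b_{ij}=P_{ij}|y_j|^2/\mu_i$. Together with (G3), it gives
$$\operatorname{vol}(E)=\sum_{T}\prod_iP_{i,\mathrm{parent}(i)}|y_{\mathrm{parent}(i)}|^2=\mathsf T\prod_i|y_i|^{-2}\ge\prod_i|y_i|^{-2}.$$

The threshold density is $f(s)=2s/(1+s^2)^2$, and $\int_0^\mu f^{-1/2}\le2\mu^{5/2}$ for $\mu\ge1$. Hölder's inequality gives
$$\operatorname{vol}(E)\le\Pr(E)^{1/3}\prod_i(2\mu_i^{5/2})^{2/3}.$$
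Hence $\Pr(E)\ge\prod_i2^{-17}|y_i|^{-16}$.

Multiply the three bounds and use $2t\le e^t$. ∎

### 3.3 The noise

From each root, run the process an independent Poisson$(1)$ number of times. Whenever the output is a pattern $y$, keep it with probability $e^{-40\ell(y)}$. Let $I_y$ indicate that $y$ was kept at least once. By Poisson thinning the $I_y$ are independent, and by Lemma 7,
$$e^{-60\ell(y)}\le\mathbb EI_y\le\ell(y)e^{-40\ell(y)}.$$

With independent standard Laplace variables $\xi$, set
$$J=\operatorname{diag}(\xi_1,\dots,\xi_d)+\sum_yI_y\xi_yA_y .$$
The expected number of runs is $d$. Each pattern can be recognized, and $A_y$ computed, by minimum-cut computations. So the sampler takes expected polynomial time.

**Moments.** For $p=2,4$, Lemma 7 gives
$$\sum_y\mathbb EI_y\,|(A_y)_{ij}|^p\le\sum_{y:\,y_i\ne0}\ell(y)^5e^{-40\ell(y)}\lesssim1.$$
The summands of $J_{ij}$ are independent and symmetric, so $\mathbb E|J_{ij}|^4\lesssim1$.

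**Privacy.** Let $N(\Delta)$ be the least $L\in[0,\infty]$ such that $\Pr(Z+t\Delta\in E)\le e^{L|t|}\Pr(Z\in E)$ for all real $t$ and all $E$. This functional is homogeneous and subadditive. If $Z=\zeta\Delta+Z'$, where the scalar $\zeta$ is independent of $Z'$ and has an $L$-Lipschitz log-density, then $N(\Delta)\le L$. In particular, $N(e_ie_i^*)\le1$.

By (4), $G_P$ has the law of $gA_y+G'$, with $g\sim N(0,\ell(y))$ independent of $G'$. Lemma 5, applied to $g+I_y\xi_y$, gives $N(A_y)\le61$. Lemma 6 then gives $N(vv^*)\lesssim1$ for unit $v$. The spectral theorem gives $N(\Delta)\lesssim\|\Delta\|_1$. This proves Theorem 3. ∎

## 4. Noise adapted to a known eigenbasis

Let $B(Y)=h(Y)-\langle\Lambda,Y\rangle$. This function is nonnegative, subadditive and positively homogeneous. Moreover $B=\sum_k\omega_kB_k$, where $B_k(Y)=\max_Q\langle Q-\Pi_k,Y\rangle$ and $Q$ ranges over rank-$k$ orthogonal projections.

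Fix a nonincreasing vector $\gamma$, not necessarily nonnegative. In this section, put
$$\rho_i=d-i,\qquad x=\gamma+\rho,\qquad g_{ij}=|x_i-x_j|\ge|i-j|,\qquad w_{ij}=\frac{|\lambda_i-\lambda_j|}{g_{ij}},$$
with $w_{ii}=0$. Let $r_i=\sum_j\sqrt{w_{ij}}>0$. Then $\Phi_1(\gamma)=\mathcal F(w)=\sum_ir_i^2$.

### 4.1 The profile

The profile has two parts. One controls the rotation of eigenvectors. The other limits how much the noise can reorder eigenvalues.

Let $q_i=\sum_j(1+g_{ij})^{-1/2}$ and $p_{ij}=(1+g_{ij})^{-1/2}/q_i$. The matrix $p$ is peaked and row-stochastic. By Lemma 4 it is bounded on $\ell_2$, and so is $p^T$. Thus the sublinear operator $\mathcal Tf=\operatorname{Max}f+p^Tf$ on nonnegative vectors has norm at most an absolute constant $C_1$.

Following the iteration of Rubio de Francia [18], put
$$b=\sum_{n=0}^d(2C_1)^{-n}\mathcal T^n\mathbf1.$$
The first omitted term has entries at most $2^{-d-1}\sqrt d\le1$. Hence $\mathcal Tb\le2C_1b$.

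Define $P=P(\gamma)$ by
$$P_{ij}=\frac1{2+2C_1}\left(\frac{\sqrt{w_{ij}}}{r_i+r_j}+\frac{b_ip_{ij}+b_jp_{ji}}{b_i+b_j}\right).$$
This matrix is symmetric and has positive entries. Its row sums are at most $1$, because $p^Tb\le2C_1b$. It also satisfies

$$\sum_{i<j}\frac{w_{ij}}{P_{ij}}\lesssim\sum_ir_i^2,\qquad\frac1{P_{ij}}\lesssim\max\Big(\frac1{p_{ij}},\frac1{p_{ji}}\Big),\qquad\frac1{P_{ij}}\lesssim\frac{1+b_j/b_i}{p_{ij}}.\tag{5}$$

**Proposition 8.** Let $Z=G_{P(\gamma)}+J$, where $J$ is any self-adjoint random matrix with $\mathbb E|J_{ij}|^4\lesssim1$. Then
$$\mathbb EB(\operatorname{diag}\gamma+Z)\lesssim\Phi_1(\gamma).$$

*Proof.* Fix a cut $k$. Let $\sigma_i=\sigma_i^{(k)}$ be the sum of $g_{ij}^{-1/2}$ over the indices $j$ on the opposite side of the cut from $i$. By (2),

$$\sum_k\omega_k\sum_i(\sigma_i^{(k)})^2\le\Phi_1(\gamma).\tag{6}$$

Split $Z=Z^\times+Z^=$ into its off-diagonal and diagonal blocks for this cut. With $X=\operatorname{diag}x$,
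$$\operatorname{diag}\gamma+Z=\tfrac12\operatorname{diag}(\gamma-\rho)+\tfrac14(X+4Z^\times)+\tfrac14(X+4Z^=).$$
We bound $B_k$ on each term.

**The deterministic term.** The value $B_k(\operatorname{diag}(\gamma-\rho))$ is a sum of positive gains $(j-i)-(\gamma_i-\gamma_j)$ over disjoint pairs $i\le k<j$. Each such pair has $g_{ij}\le2(j-i)$. Counting the indices between $i$ and $j$ gives $\sigma_i+\sigma_j\ge(j-i)/\sqrt{g_{ij}}$. So the gain is at most $j-i\le4(\sigma_i^2+\sigma_j^2)$, and (6) bounds the total.

**The off-diagonal blocks.** By (3),
$$B_k(X+4Z^\times)\le\max_Q\sum_{i\le k<j}\big(8|Z_{ij}||Q_{ij}|-g_{ij}|Q_{ij}|^2\big)\le16\sum_{i\le k<j}\frac{|Z_{ij}|^2}{g_{ij}}.$$
Since $\mathbb E|Z_{ij}|^2\lesssim1/P_{ij}$, summing with weights $\omega_k$ and using (5) gives $O(\Phi_1(\gamma))$.

**The diagonal blocks.** Let $x_*=(x_k+x_{k+1})/2$. For $t>0$, put
$$D_j=|x_j-x_*|+t,\qquad\kappa_t=\|D^{-1/2}ZD^{-1/2}\|,\qquad\beta_t=t^{-1/2}\sum_jD_j^{-1/2},$$
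where $D=\operatorname{diag}(D_j)$. We claim that

$$\Pr(\kappa_t>1/8)\lesssim\min(1,\beta_t^4)\qquad\text{for }t\ge1/2.\tag{7}$$

To prove this, assume $\beta=\beta_t\le1$. We will use
$$\sum_jD_j^{-1}\le\beta,\qquad D_j\le D_i+g_{ij},\qquad1+g_{ij}\le D_i+D_j.$$

First, $q_i\lesssim\sqrt{D_i}$. Indeed, the indices with $g_{ij}\le D_i$ contribute $O(\sqrt{D_i})$, since $g_{ij}\ge|i-j|$. The other indices have $D_j\le2g_{ij}$ and contribute at most $\beta\sqrt{2t}$.

The entries of $Y=D^{-1/2}G_PD^{-1/2}$ have variance at most $v_{ij}=1/(P_{ij}D_iD_j)$. The second bound in (5) gives $v_{ij}\lesssim1/\min(D_i,D_j)$. Thus the indices with $D_j\le D_i$ contribute $O(\beta)$ to $\sum_jv_{ij}$.

If $D_j>D_i$, the third bound in (5) gives
$$v_{ij}\lesssim\frac{1+b_j/b_i}{\sqrt{D_iD_j}}\lesssim\frac{1+b_j/b_i}{\sqrt{D_i(D_i+g_{ij})}}.$$
The kernel $(D_i+g_{ij})^{-1/2}$ is peaked, and $\operatorname{Max}b\lesssim b$. By Lemma 4, these indices contribute at most a constant times $D_i^{-1/2}\sum_j(D_i+g_{ij})^{-1/2}\le\beta$. Consequently
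$$\max_i\sum_jv_{ij}\lesssim\beta,\qquad\sum_{i,j}v_{ij}^2\lesssim\sum_iD_i^{-1}\sum_jv_{ij}\lesssim\beta^2 .$$

Apply Latała's inequality to the real and imaginary parts of each triangle of $Y$. It gives $\mathbb E\|Y\|\lesssim\sqrt\beta$. Moments of Gaussian norms are equivalent, so $\mathbb E\|Y\|^8\lesssim\beta^4$. Minkowski's inequality gives
$$\mathbb E\|D^{-1/2}JD^{-1/2}\|_F^4\lesssim\Big(\sum_jD_j^{-1}\Big)^4\le\beta^4.$$
Markov's inequality now proves (7).

Suppose that $\kappa_t\le1/8$. Then $-D/2\preceq4Z^=\preceq D/2$. So the $l$-th smallest eigenvalue of the upper block of $X+4Z^=$ is at least $(x_{k+1-l}+x_*-t)/2$. The $l$-th largest eigenvalue of the lower block is at most $(x_{k+l}+x_*+t)/2$. It follows that
$$B_k(X+4Z^=)\le\sum_{l\le\min(k,d-k)}(t-t_l)_+,\qquad t_l=\frac{x_{k+1-l}-x_{k+l}}2\ge\frac12 .$$

For $t\ge t_l$, we have $\beta_t\le S_l/\sqrt t$, where
$$S_l=\sum_j(|x_j-x_*|+t_l)^{-1/2}\le\sqrt2(\sigma_{k+1-l}+\sigma_{k+l}).$$
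Since $\kappa_t$ is nonincreasing in $t$, (7) gives
$$\mathbb EB_k(X+4Z^=)\le\sum_l\int_{t_l}^\infty\Pr(\kappa_t>\tfrac18)\,dt\lesssim\sum_l\int_0^\infty\min\Big(1,\frac{S_l^4}{t^2}\Big)dt\lesssim\sum_i\sigma_i^2 .$$
Apply (6) once more. ∎

### 4.2 Stability in the spectrum

**Lemma 9.** For nonincreasing $\gamma,\hat\gamma$ and every $\varepsilon>0$,
$$\Phi_\varepsilon(\hat\gamma)\lesssim\Phi_\varepsilon(\gamma)+B(\operatorname{diag}(2\hat\gamma-\gamma)).$$

*Proof.* By homogeneity, take $\varepsilon=1$. Put $y=2\hat\gamma-\gamma$. Define $\hat g,\hat w$ from $\hat\gamma$ as $g,w$ were defined from $\gamma$.

Pairs with $\hat g_{ij}\ge g_{ij}/2$ have $\hat w_{ij}\le2w_{ij}$. By (2), it suffices to bound $\mathcal F$ of $\hat w$ restricted to the remaining pairs. Such a pair $i<j$ satisfies
$$y_j-y_i=g_{ij}-2\hat g_{ij}+(j-i)>j-i.$$

Duality for the assignment problem gives numbers $\phi_i,\psi_j$ with $\phi_i+\psi_j\ge\lambda_iy_j$ and $\sum_i(\phi_i+\psi_i)=h(\operatorname{diag}y)$. Put $a_i=\phi_i+\psi_i-\lambda_iy_i\ge0$. Then $\sum_ia_i=B(\operatorname{diag}y)$, and each remaining pair satisfies
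$$a_i+a_j\ge(\lambda_i-\lambda_j)(y_j-y_i)\ge|\lambda_i-\lambda_j|\,|i-j|.$$

For each $i$ and each side of $i$, let $n$ be the largest distance on that side with $n|\lambda_i-\lambda_{i\pm n}|\le2a_i$. On that side, set $u_{ij}=\sqrt{2a_i/(n|i-j|)}$ for $1\le|i-j|\le n$, and $u_{ij}=0$ otherwise.

The matrix $u$ is peaked, and row $i$ has sum $O(\sqrt{a_i})$. A remaining pair with $a_i\ge a_j$ has $|i-j|\le n$, so
$$\hat w_{ij}\le\frac{|\lambda_i-\lambda_j|}{|i-j|}\le u_{ij}^2.$$
Lemma 4 finishes the proof. ∎

## 5. The algorithm: proof of Theorem 1(a)

Let $\alpha\in(0,1/2)$ be a small absolute constant, fixed below. Put $T=\lceil3\log_2d\rceil$ and $s_t=4C_02^{T-t}/\varepsilon$.

1. Release $M_0=M+s_0Z_0$, where $Z_0$ is the noise of Theorem 3 for $P_{ij}=1/d$.
2. For $t=1,\dots,T$, diagonalize $M_{t-1}=U\operatorname{diag}(\hat\gamma)U^*$ with $\hat\gamma$ nonincreasing. Draw $Z_t$ from Theorem 3 with profile $P(\alpha\hat\gamma/s_t)$. Release
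$$M_t=(1-\alpha)M+\alpha M_{t-1}+s_tUZ_tU^*.$$
3. Output an $H\in\mathcal O_\lambda$ maximizing $\langle M_T,H\rangle$.

The expected running time is polynomial in $d$.

**Privacy.** Neighbors are at trace distance at most $2$. Given the earlier releases, round $t$ is therefore $(2C_0/s_t)$-DP. These costs sum to at most $\varepsilon$.

**Accuracy.** Let $\gamma=\gamma(M)$, and let $H_0\in\mathcal O_\lambda$ be optimal for $M$. Define
$$B_M(Y)=h(Y)-\langle H_0,Y\rangle,\qquad Y_t=2M_t-M,\qquad E_t=\mathbb EB_M(Y_t).$$
The function $B_M$ is $B$ expressed in an eigenbasis of $M$, and $B_M(M)=0$. Since $h(M_t)\ge\langle H_0,M_t\rangle$,

$$h(Y_t)-2h(M_t)+h(M)\le B_M(Y_t).\tag{8}$$

The regret equals $\langle H,Y_T\rangle-2h(M_T)+h(M)$. By (8), its expectation is at most $E_T$.

Now condition on $M_{t-1}$, with spectrum $\hat\gamma$. By Lidskii's theorem, $2\hat\gamma-\gamma$ is majorized by $\gamma(Y_{t-1})$. Thus $h(\operatorname{diag}(2\hat\gamma-\gamma))\le h(Y_{t-1})$, and (8) gives
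$$B(\operatorname{diag}(2\hat\gamma-\gamma))\le B_M(Y_{t-1}).$$

Put $N_t=M_{t-1}+(s_t/\alpha)UZ_tU^*$. The noise is centered, so Proposition 8, (1) and Lemma 9 give
$$\begin{aligned}\mathbb E[B_M(N_t)\mid M_{t-1}]-B_M(M_{t-1})&=\mathbb E[h(N_t)\mid M_{t-1}]-h(M_{t-1})\\&\lesssim\Phi_{\alpha/s_t}(\hat\gamma)\\&\lesssim\Phi_{\alpha/s_t}(\gamma)+B_M(Y_{t-1}).\end{aligned}$$

We have $M_{t-1}=(M+Y_{t-1})/2$ and $Y_t=(1-2\alpha)M+2\alpha N_t$. Subadditivity gives $B_M(M_{t-1})\le B_M(Y_{t-1})/2$ and $B_M(Y_t)\le2\alpha B_M(N_t)$. Using (1), we obtain
$$E_t\le C_2\alpha E_{t-1}+C_2\alpha^{-1}4^{T-t}\Phi_\varepsilon(\gamma),$$
with $C_2\ge1$ independent of $\alpha$. Choose $\alpha=1/(8C_2)$. Then
$$E_T\le8^{-T}E_0+O(\Phi_\varepsilon(\gamma)).$$

It remains to bound $E_0$. Since $\mathbb E\|Z_0\|_F^4\lesssim d^6$, the matrix $Z_0/d^{3/2}$ has bounded entrywise fourth moments in every basis. It can therefore serve as $J$ in Proposition 8. Removing the independent Gaussian there only lowers the expectation, by Jensen's inequality. With (1), this gives $E_0\lesssim d^34^T\Phi_\varepsilon(\gamma)$.

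As $2^T\ge d^3$, we conclude that $E_T\lesssim\Phi_\varepsilon(\gamma)$. ∎

## 6. The lower bound: proof of Theorem 1(b)

The proof compares volumes, as in [7]. To retain the contribution of every row and every scale, it dilates different directions by different amounts.

### 6.1 Symmetrization

In this section, put $x=\varepsilon\gamma$, $X=\operatorname{diag}x$ and $g_{ij}=|x_i-x_j|$. If $\lambda_i\ne\lambda_j$, then $g_{ij}\ge|i-j|$ by separation, and we put $w_{ij}=|\lambda_i-\lambda_j|/g_{ij}$. Otherwise put $w_{ij}=0$.

Let $\Gamma=\operatorname{diag}\gamma$. Run an $\varepsilon$-DP algorithm on $U\Gamma U^*$, with $U$ Haar distributed, and write its output as $U'\Lambda U'^*$. Define
$$V=U^*U',\qquad Q_k=V\Pi_kV^*,\qquad\mathcal R_k=\mathbb E\langle X,\Pi_k-Q_k\rangle,\qquad\mathcal R=\sum_k\omega_k\mathcal R_k .$$
The expected regret is $\mathcal R/\varepsilon$, and $\Phi_\varepsilon(\gamma)\le\mathcal F(w)/\varepsilon$. So it suffices to prove $\mathcal F(w)\lesssim\mathcal R$.

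Two PSD matrices with difference $\Delta$ are joined by at most $\|\Delta\|_1+\operatorname{rank}\Delta$ neighbor steps: first add the positive part of $\Delta$, then remove the negative part. For fixed $R\in\mathbb G$, replacing the input by $UR\Gamma R^*U^*$ changes the law of $V$ into that of $RV$.

Take $R=e^\Omega$, where $\Omega=zu^*-uz^*$, $|u|=1$ and $z\perp u$. Then $RXR^*-X$ has rank at most $4$ and trace norm at most $\|[\Omega,X]\|_1$.

We may assume that $V$ has a continuous positive Haar density $f$. To arrange this, multiply $V$ on the right by an independent element with such a density, concentrated near the identity. This preserves the comparison between $V$ and $RV$, and changes $\mathcal R$ arbitrarily little.

Since $\varepsilon\le1$, group privacy now gives, for every $V$ and every index $i$,

$$\Big|\log\frac{f(RV)}{f(V)}\Big|\le4+2|(X-x_i)z|+2|z|\,|(X-x_i)u|.\tag{9}$$

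### 6.2 Rows close to a cut

**Lemma 10.** Suppose $\omega_k>0$ and $i\le k$. Put $\sigma_i=\sum_{j>k}g_{ij}^{-1/2}$. For an absolute constant $c>0$,
$$\mathcal R_k\ge(k-i+1)(c\sigma_i^2-g_{ik}).$$

*Proof.* Let $L=\operatorname{span}(e_i,\dots,e_d)$. Almost surely, $W=L\cap\operatorname{range}Q_k$ has dimension $a=k-i+1$. Let $y$ be a uniform unit vector in $W$. Write $g_j=g_{ij}$ and $t=\mathbb E\sum_{j\ge i}g_j|y_j|^2>0$.

The trace of $X$ on the orthogonal complement of $W$ in $\operatorname{range}Q_k$ is at most $x_1+\dots+x_{i-1}$. Hence
$$\mathcal R_k\ge ax_k-a(x_i-t)=a(t-g_{ik}).$$
Put $K=3e^7$ and $c=1/(128K^2)$. We suppose that $t<c\sigma_i^2$ and derive a contradiction.

The construction of $y$ commutes with rotations of $L$. So $y$ has a density on the sphere of $L$ that satisfies (9) for $u,z\in L$. It satisfies (9) at every point if we define it as the lower limit of its averages over shrinking balls.

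Let $F=\{j>k:g_j>32t\}$. Since $g_j\ge j-i$ for $j>k$, the indices outside $F$ contribute at most $2\sqrt{32t}\le\sigma_i/2$ to $\sigma_i$. Choose weights $p_j\propto g_j^{-1/2}$ on $F$ with sum $K$. Then $p_j\le2Kg_j^{-1/2}/\sigma_i$.

The set $E=\{y:\sum_jg_j|y_j|^2\le2t\}$ has probability at least $1/2$. For $y\in E$, write $y=\eta u+y_F$, where $y_F$ is the restriction to $F$, $u$ is a unit vector vanishing on $F$, and $\eta\ge0$. Let $z=(p_jy_j)_{j\in F}$. Then
$$|y_F|\le\tfrac14,\qquad|z|\le|z|\min_{j\in F}g_j\le|(X-x_i)z|\le\frac{2K\sqrt{2t}}{\sigma_i}\le\tfrac14 .$$
Consider the injective map
$$y\longmapsto y'=\sqrt{1-|y_F+z|^2}\;u+y_F+z .$$

*Effect on the density.* The inner product $\langle z,y_F\rangle$ is real, so $y'$ is obtained from $y$ by a rotation in the plane of $u$ and $z$. The coefficient of $u$ stays at least $\sqrt3/2$, so the angle is at most $2|z|$. Also $|(X-x_i)u|\le\min_Fg_j$. By (9), the density at $y'$ is at least $e^{-6}$ times the density at $y$.

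*Effect on volume.* Let $m=\dim L-|F|$. In the coordinates $(u,y_F)$, spherical measure is proportional to $(1-|y_F|^2)^\chi\,du\,dy_F$. Here $\chi=m/2-1$ in the real case and $\chi=m-1$ in the complex case. Separation gives $m\le\min_Fg_j$, so
$$0\le m(|y_F+z|^2-|y_F|^2)\le m|z|(2|y_F|+|z|)\le\tfrac3{16}.$$
The weight $(1-|y_F|^2)^\chi$ is therefore multiplied by at least $e^{-1/4}$. So the map multiplies volume by at least $e^{-1}\prod_j(1+p_j)\ge K/e$.

The image of $E$ thus has probability at least $\frac12e^{-7}K>1$, a contradiction. ∎

Define
$$\nu_i=\sum_{k\ge i}\omega_k\big(1-\mathbb E(Q_k)_{ii}\big),\qquad\nu_j'=\sum_{k<j}\omega_k\mathbb E(Q_k)_{jj}.$$
Call a pair $i<j$ with $\lambda_i>\lambda_j$ *bad* if $\lambda_i-\lambda_j\le2(\nu_i+\nu'_j)$, and *good* otherwise. Split $w=w^{\rm bad}+w^{\rm good}$ accordingly.

**Lemma 11.** $\mathcal F(w^{\rm bad})\lesssim\mathcal R$.

*Proof.* Put $\bar g_{ij}=\max(g_{ij},|i-j|)$ and $q_i=\sum_{j>i}\bar g_{ij}^{-1/2}$. Fix $k$ with $\omega_k>0$, and use the notation of Lemma 10. For $i\le k$,
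$$q_i\le\sigma_i+2\sqrt{k-i}\le\sigma_i+2\sqrt{g_{i,k+1}}.$$

Let $i_0\le k$ be the least index with $g_{i_0k}\le c\sigma_{i_0}^2/2$. For $i<i_0$ we have $\sigma_i^2\lesssim g_{ik}$. For $i_0\le i\le k$, split the sum $\sigma_i$ according to whether $g_{ij}\le g_{i_0k}$. This gives
$$\sigma_i\le2\sqrt{g_{i_0k}}+\sqrt2\sigma_{i_0}\lesssim\sigma_{i_0}.$$
So Lemma 10, applied at $i_0$, gives $\sum_{i=i_0}^k\sigma_i^2\lesssim\mathcal R_k$.

By (3), we also have $\sum_{i\le k}g_{i,k+1}(1-\mathbb E(Q_k)_{ii})\le\mathcal R_k$. Combining these bounds,
$$\sum_{i\le k}q_i^2\big(1-\mathbb E(Q_k)_{ii}\big)\lesssim\mathcal R_k.$$
Summing with weights $\omega_k$ yields $\sum_i\nu_iq_i^2\lesssim\mathcal R$.

This argument used only (9) and separation. Both are preserved when we negate $x$ and $\lambda$ and reverse the coordinates. Hence also
$$\sum_j\nu'_j\Big(\sum_{i<j}\bar g_{ij}^{-1/2}\Big)^2\lesssim\mathcal R.$$
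Now apply Lemma 4 with $u_{ij}=\sqrt{2\nu_i/\bar g_{ij}}$ and $u_{ji}=\sqrt{2\nu'_j/\bar g_{ij}}$ for $i<j$. ∎

### 6.3 Good pairs

**Lemma 12.** $\mathcal F(w^{\rm good})\lesssim\mathcal R$.

*Proof.* For a good pair $i<j$, define
$$Q^{ij}=\frac1{\lambda_i-\lambda_j}\sum_{k=i}^{j-1}\omega_kQ_k,\qquad Q^{ji}=I-Q^{ij}.$$
In either order, $0\preceq Q^{ij}\preceq I$ and $Q^{ij}(RV)=RQ^{ij}(V)R^*$. Goodness gives $\mathbb E[(Q^{ij})_{ii}-(Q^{ij})_{jj}]\ge1/2$.

Below, $j$ ranges over the good partners of $i$, on both sides. Put
$$L_i=\sum_jw_{ij}g_{ij}^2\,\mathbb E|(Q^{ij})_{ji}|^2.$$
By (3) and convexity of the square, $\sum_iL_i\le2\mathcal R$. It therefore suffices to fix an $i$ with a good partner and prove $L_i\gtrsim r^2$, where $r=\sum_j\sqrt{w_{ij}}$.

Write
$$T_j=\operatorname{Re}(Q^{ij})_{ji},\qquad\delta_j=(Q^{ij})_{ii}-(Q^{ij})_{jj},\qquad p_j=40\sqrt{w_{ij}}/r.$$
For real $z\perp e_i$, let $\Omega(z)=ze_i^T-e_iz^T$. Note that $\|\Omega(z)\|=|z|$.

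**Case 1: $|p|>1/8$.** Then $\sum_jw_{ij}\gtrsim r^2$. Take $R=e^{\phi\Omega(e_j)}$ with $\phi=1/(2g_{ij})\le1/2$. Direct calculation gives
$$T_j(RV)=\cos(2\phi)\,T_j(V)+\tfrac12\sin(2\phi)\,\delta_j(V).$$
Taking expectations and using (9), we get $\frac14\sin(2\phi)\le(e^5+1)\mathbb E|T_j|$. So $\mathbb ET_j^2\gtrsim g_{ij}^{-2}$, and $L_i\gtrsim\sum_jw_{ij}\gtrsim r^2$.

**Case 2: $|p|\le1/8$.** Define
$$z(V)=\sum_jp_jT_j(V)e_j,\qquad\Xi(V)=e^{\Omega(z(V))}V.$$
We have $|z|\le1/8$ and $|z(V)-z(V')|\le\frac14\|V-V'\|$. If $\Xi(V)=\Xi(V')$, then $\|V-V'\|\le|z(V)-z(V')|$, which forces $V=V'$. So $\Xi$ is injective.

We compute its Jacobian. The derivative of $\Xi$ sends a tangent vector $\xi V$ to $e^{\Omega(z)}\big(\xi+\Theta(dz[\xi V])\big)V$, where
$$\Theta(v)=\int_0^1e^{-s\Omega(z)}\Omega(v)e^{s\Omega(z)}\,ds.$$
Here $\|\Theta(v)\|\le|v|$ and $\|\Theta(v)-\Omega(v)\|\le|z||v|$. By the identity $\det(I+AA')=\det(I+A'A)$, the Jacobian equals $|\det(I+N)|$, where
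$$N_{jl}=p_j\operatorname{Re}\,[\Theta(e_l),Q^{ij}]_{ji}.$$

Row $j$ of $N$ has Euclidean norm at most $2p_j$, so $\|N\|_F\le1/4$. Since $[\Omega(e_j),Q^{ij}]_{ji}=\delta_j$, we also have $N_{jj}\ge p_j(\delta_j-1/4)$. For $\|N\|_F\le1/2$, expanding the logarithm gives $\log|\det(I+N)|\ge\operatorname{tr}N-\|N\|_F^2$. As $\sum_jp_j=40$,
$$\mathbb E\log\operatorname{Jac}\Xi\ge40\left(\tfrac12-\tfrac14\right)-1=9.$$

Injectivity gives $\int f(\Xi(V))\operatorname{Jac}\Xi(V)\,dV\le1$. By Jensen's inequality and (9),
$$9\le\mathbb E\log\frac{f(V)}{f(\Xi(V))}\le4+2\,\mathbb E|(X-x_i)z|\le4+\frac{80\sqrt{L_i}}r .$$
Thus $L_i\ge r^2/256$. ∎

Lemmas 11 and 12, together with (2), prove Theorem 1(b). ∎

## 7. Consequences

**Proof of Theorem 1(c).** The function $\Phi_\varepsilon$ does not increase when gaps increase, so (a) gives the upper bound. For the lower bound, put $\gamma'_i=\gamma_i+(d-i)/\varepsilon$. Then $(\gamma',\lambda)$ is separated, $\mathcal O_{\gamma'}\subseteq\mathcal G(\gamma)$, and $\Phi_\varepsilon(\gamma')\ge\Phi_\varepsilon(\gamma)/2$. Apply (b). ∎

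**The table in Section 1.3.** For the top eigenvector, the term $i=1$ of $\Phi_\varepsilon$ is at least the sum of all the others.

For a single gap, apply Lemma 4 with $u_{ij}=1_{i\le k}(\varepsilon g+|i-j|)^{-1/2}$ to get the upper bound. With no gaps, use $u_{ij}=(|\lambda_i-\lambda_{\lceil d/2\rceil}|/|i-j|)^{1/2}$ for $j\ne i$. In both cases, the lower bound follows from $|i-j|\le d$, by keeping the at least $d/2$ indices $j$ on the far side of the cut or of the median.

**Proof of Corollary 2.** Let $\mathcal E=\|M-H\|_F^2-\sum_{j>k}\gamma_j^2$. If $H$ is PSD, has rank at most $k$ and has spectrum $\mu$, then

$$\mathcal E=|\mu-\lambda^*|^2+2\operatorname{Reg}_\mu(M,H),\tag{10}$$

where the subscript specifies the orbit.

*Upper bound.* The eigenvalue vector has $\ell_1$-sensitivity at most $2$ [1]. Add Laplace noise of scale $4/\varepsilon$ to the top $k$ eigenvalues. Sort them, replace negative values by zero, and pad with zeros to obtain $\mu$. Then $\mathbb E|\mu-\lambda^*|^2\lesssim k/\varepsilon^2$.

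Run Theorem 1(a) on $\mathcal O_\mu$ with budget $\varepsilon/2$. The combined algorithm is $\varepsilon$-DP. By (1), (2) and Lemma 4 with $u_{ij}=(|\mu_i-\lambda_i^*|/|i-j|)^{1/2}$,
$$\Phi_{\varepsilon/2}(\gamma,\mu)\lesssim\Phi_\varepsilon(\gamma,\lambda^*)+\frac d\varepsilon\sum_{i\le k}|\mu_i-\lambda_i^*|.$$
Taking expectations in (10) gives the claimed bound.

*Lower bound.* Replacing $H$ by its positive part does not increase the error. So write $H=\sum_{i\le k}\mu_iv_iv_i^*$, with orthonormal $v_i$ and $\mu_1\ge\dots\ge\mu_k\ge0$.

Put $m_i=v_i^*Mv_i$. Then $\sum_{i\le k}m_i^2\le\sum_{i\le k}\gamma_i^2$, and
$$\mathcal E=\sum_{i\le k}(\gamma_i^2-m_i^2)+\sum_{i\le k}(\mu_i-m_i)^2.$$
Together with (10), this gives $\sum_{i\le k}(\gamma_i-m_i)^2\le4\mathcal E$.

On the known orbit $\mathcal O_\gamma$, the matrix $H'=\sum_{i\le k}\gamma_iv_iv_i^*$ is a post-processing of $H$. By (10) and Cauchy–Schwarz,
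$$\operatorname{Reg}_{\lambda^*}(M,H')=\operatorname{Reg}_\mu(M,H)+\sum_{i\le k}(\gamma_i-\mu_i)(\gamma_i-m_i)\le\tfrac52\mathcal E.$$
Theorem 1(b) gives $\mathbb E\mathcal E\gtrsim\Phi_\varepsilon(\gamma,\lambda^*)$.

Finally, whenever $\lambda^*_i\ne\lambda^*_j$, we have $|\lambda_i^*-\lambda_j^*|\ge|\gamma_i-\gamma_j|\ge|i-j|/\varepsilon$. Since $\lambda^*$ is nonconstant, some index has at least $d/2$ such partners. Hence $\Phi_\varepsilon(\gamma,\lambda^*)\gtrsim d^2/\varepsilon^2\ge kd/\varepsilon^2$, and the two bounds match. ∎

## References

1. O. Mangoubi, Y. Wu, S. Kale, A. Thakurta, N. Vishnoi. Private matrix approximation and geometry of unitary orbits. COLT 2022; arXiv:2207.02794.
2. K. Chaudhuri, A. Sarwate, K. Sinha. Near-optimal algorithms for differentially-private principal components. arXiv:1207.2812.
3. M. Kapralov, K. Talwar. On differentially private low rank approximation. SODA 2013.
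4. J. Leake, C. McSwiggen, N. Vishnoi. Sampling matrices from Harish-Chandra–Itzykson–Zuber densities with applications to quantum inference and differential privacy. STOC 2021.
5. A. Nikolov. Private query release via the Johnson–Lindenstrauss transform. SODA 2023.
6. T. d'Orsi, G. Novikov. On purely private covariance estimation. arXiv:2510.26717.
7. M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
8. T. d'Orsi, G. Novikov, W. McKelvie. Settling pure differentially private covariance estimation. arXiv:2612.11336.
9. A. Gonen, R. Gilad-Bachrach. Smooth sensitivity based approach for differentially private principal component analysis. arXiv:1710.10556.
10. H. Asi, J. Duchi. Instance-optimality in differential privacy via approximate inverse sensitivity mechanisms. NeurIPS 2020.
11. O. Mangoubi, N. Vishnoi. Re-analyze Gauss: bounds for private matrix approximation via Dyson Brownian motion. arXiv:2211.06418. See also arXiv:2502.07657.
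12. Y. Yun, R. Dudeja. High-dimensional asymptotics of differentially private PCA. arXiv:2511.07270.
13. R. Latała. Some estimates of norms of random matrices. Proc. AMS 133 (2005).
14. R. Bhatia. *Matrix Analysis*. Springer, 1997.
15. D. Kempe, J. Kleinberg, É. Tardos. Maximizing the spread of influence through a social network. KDD 2003.
16. M. Talagrand. Regularity of Gaussian processes. Acta Math. 159 (1987).
17. A. Benczúr, D. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996.
18. J. L. Rubio de Francia. Factorization theory and $A_p$ weights. Amer. J. Math. 106 (1984).
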